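\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\title{The Dark Dimension and the Electroweak Scale share a stable vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A warped dark dimension has a bulk cosmological constant near the electroweak scale. It has been conjectured that this signals a second warped dimension at the TeV, but no geometry realising the proposal was known, and the relation between the two scales was postulated. We construct such a geometry and derive the relation. We show that any positive function with positive Hessian on a convex polygon defines an exact compactification of six-dimensional gravity with two scalars. Its energy is a sum of squares, which excludes tachyons and massless moduli and gives an explicit lower bound on all scalar masses, with full backreaction. For an exponential potential and a critical ultraviolet brane, Einstein's equations then give $|\Lambda_5|=(\lambda' m_5)^5$, where $m_5$ is the scale of the second dimension and $\lambda'$ is computed in closed form. A five-dimensional Planck scale of $10^{10}$~GeV leads to $m_5$ of a few TeV. The construction is classical, and the four-dimensional cosmological constant is tuned to zero.}

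\begin{document}
\maketitle

\section{Introduction}

Particle physics and cosmology rest on three measured scales: the Planck mass, the electroweak scale, and the meV scale of the cosmological constant $\Lambda$. Their ratios are unexplained. Extra dimensions can turn such ratios into geometry, as in the Randall--Sundrum model \cite{RS}, provided that the size of the internal space is fixed dynamically \cite{GW}.

The Swampland program suggests that the smallest of these scales is also geometric. The Distance Conjecture \cite{OV,LPV} associates a light tower of states to a small vacuum energy, and leads to a Dark Dimension (DD) with mass scale $m\sim\Lambda^{1/4}$ and five-dimensional (5D) Planck scale $M_5\sim10^{9}\div10^{10}$~GeV \cite{MVV,Vafa}. Warping in this context has been studied in Refs.~\cite{BBM,RRV}, and a TeV tower has been argued for from grand unification \cite{HVWX}. Bitaghsir Fadafan and Cacciapaglia \cite{BC} observed that a DD with curvature $k$ in the eV range has a bulk cosmological constant $|\Lambda_5|\sim k^3M_\text{Pl}^2$ close to the electroweak scale. Applying the conjecture a second time, they postulated a sixth dimension, also warped, with a mass scale $m_5$ given by
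\begin{equation}\label{eq:conj}
|\Lambda_5|=(\lambda' m_5)^5\,.
\end{equation}
The exponent was chosen by analogy and $\lambda'$ was a free parameter. The search for a 6D solution with $k\ll m_5$, and its stabilisation, were left open.

The closest known geometries are the nested ones of Ref.~\cite{CS}, which have $k\sim m_5$. An additional integration constant separates the two scales \cite{AC}, but the branes then still need coordinate-dependent tensions. Their radii have been stabilised by probe scalars \cite{AC,BS}, while the bulk backreaction has been included only when one of the two warpings is negligible \cite{AC}. Exact 6D solutions are also known for intersecting branes in anti-de Sitter space \cite{ADDK,Kaloper}, without stabilising fields, and first-order equations have been used for non-compact wall junctions \cite{CHT,Nihei}. In contrast, the 5D problem is fully under control: a superpotential gives exact backgrounds \cite{ST,DFGK}, and the radion spectrum is well understood \cite{TM,CGK,LS,DMQS}. We are not aware of a comparable result for two warped intervals.

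\vspace{0.5cm}

In this paper we provide one, and we apply it to the DD. In Section~\ref{sec:general} we obtain exact 6D solutions from a single convex function, and prove that they are stable, with a mass gap in the scalar sector. In Section~\ref{sec:ew} we select a model with two canonical scalars and one exponential potential, in which Eq.~\eqref{eq:conj} follows from the field equations. Numerical values, and the tunings that remain, are discussed in Section~\ref{sec:sm}.

\section{Towards a stable double warping}\label{sec:general}

We use reduced Planck masses, integrate over the fundamental domain of the internal space, and set the 6D Planck mass $M$ to one unless it is displayed. A boundary with outward unit normal $\hat n$ and induced metric $\bar g_{ab}$ carries the stress tensor $S_{ab}=K_{ab}-K\bar g_{ab}$. For a tension $T$, possibly field dependent, this means
\begin{equation}\label{eq:israel}
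K_{ab}=\tfrac14\,T\,\bar g_{ab}\,.
\end{equation}

\subsection{An obstruction to nested warping}

The ansatz considered in Refs.~\cite{BC,CS,AC,BS} is
\begin{equation}
ds^2=B(z)\left[A(y)\,\eta_{\mu\nu}dx^\mu dx^\nu+dy^2\right]+dz^2\,,
\end{equation}
with thin branes at constant $y$ and at constant $z$. On a brane at constant $y$ we have $K^\mu{}_\nu=\frac12\partial_{\hat n}\ln A\;\delta^\mu_\nu$ and $K^z{}_z=0$. Hence Eq.~\eqref{eq:israel} forces $A'=0$ there. More generally, for the null vector $\ell=e_t+e_z$,
\begin{equation}
S_{ab}\ell^a\ell^b=-\tfrac12\,\partial_{\hat n}\ln A\,.
\end{equation}
A brane towards which $A$ increases, like the one hosting the standard model (SM) in Ref.~\cite{BC}, therefore violates the null energy condition, for any $A$ and $B$. A phantom field on this brane was already contemplated in Ref.~\cite{CS}. We will avoid the problem by changing the shape of the internal space.

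\subsection{A warped polygon}

Let $P$ be a convex polygon in the Euclidean plane $(y_1,y_2)$. Its sides lie on the lines $n_s\cdot y=\ell_s$, where $n_s$ is the outward unit normal, and its interior angles are $\beta_c$. Let $\Omega$ be a smooth positive function, with positive definite Hessian, on an open set $\mathcal D\supset P$. Subscripts on $\Omega$ denote derivatives. We take two scalars $\Phi=(\Phi^1,\Phi^2)\in\mathcal D$ and define
\begin{equation}\label{eq:GVT}
G_{ij}=\frac{4\,\Omega_{ij}}{\Omega}\,,\qquad V=2\,\Omega\,\Omega_{ii}-10\,\Omega_i\Omega_i\,,\qquad T_s=-4\,n_s^i\,\Omega_i\,,
\end{equation}
all evaluated at $\Phi$. The action is
\begin{multline}\label{eq:action}
S=\int\!\sqrt{-g}\,\Big[\tfrac12R-\tfrac12G_{ij}\,\partial\Phi^i\!\cdot\partial\Phi^j-V\Big]+\sum_s\int\!\sqrt{-\bar g}\,\big(K-T_s\big)\\+\sum_c\int\!\sqrt{-g_4}\,\big(\beta_c-\hat\beta_c\big)\,.
\end{multline}
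Here $\hat\beta_c$ is the dihedral angle in the metric $g$. The last term combines the corner term of Ref.~\cite{Hayward} with a 3-brane tension, which is $\pi/2-\beta_c$ when measured from a right-angled orbifold corner. As is customary \cite{CGK}, each side also carries a stiff potential, which imposes
\begin{equation}\label{eq:stiff}
n_s\cdot\Phi=\ell_s\,.
\end{equation}
Convexity makes $G_{ij}$ positive, so the scalars are not ghosts and the null energy condition holds.

This theory has the following properties.
\begin{itemize}
\item[A)] It admits the exact solution
\begin{equation}\label{eq:sol}
ds^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu+dy_1^2+dy_2^2}{\Omega(y)^2}\,,\qquad\Phi^i=y_i\,,\qquad y\in P\,.
\end{equation}
\item[B)] Among the regular warped products over a disc with the same sequence of sides, and with $\Phi\in\mathcal D$, this is the only Minkowski vacuum, and there is no anti-de Sitter vacuum.
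\item[C)] The spectrum contains no tachyons, and the 4D graviton is the only massless mode. Every scalar mode obeys
\begin{equation}\label{eq:gap}
m_0^2\;\geq\;\tfrac12\,g_\text{min}\,,
\end{equation}
where $g_\text{min}>0$ is the minimum over $P$ of the smaller eigenvalue of the matrix $G_{ij}$.
\end{itemize}
In B), regular means continuously differentiable up to the corners. In C), we consider modes whose profiles are continuous and have square-integrable gradients.

Property A) is quickly verified. The Ricci tensor of Eq.~\eqref{eq:sol} is
\begin{equation}
R_{MN}=\frac{4\,\partial_M\partial_N\Omega}{\Omega}+\big(\Omega\,\Omega_{ii}-5\,\Omega_i\Omega_i\big)\,g_{MN}=G_{ij}\,\partial_M\Phi^i\partial_N\Phi^j+\tfrac12Vg_{MN}\,,
\end{equation}
which is Einstein's equation. The scalar equations follow from the Bianchi identity, because $\partial\Phi^i/\partial y_j$ is invertible. A straight side has $K_{ab}=-n_s^i\Omega_i\,\bar g_{ab}$, as required by Eq.~\eqref{eq:israel}. The scalar left free by Eq.~\eqref{eq:stiff} must obey the tangential component of $G_{ij}\partial_{\hat n}\Phi^j+\partial_iT_s=0$. This holds because $\partial_{\hat n}\Phi^j=\Omega\,n_s^j$. Finally, the metric is conformally flat, so $\hat\beta_c=\beta_c$.

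\subsection{A toy model in closed form}\label{sec:toy}

For $p_1>0$ and $p_2>p_1+1$, consider
\begin{equation}
\Omega=\frac{(\tilde k y_2)^{p_2}}{(k y_1)^{p_1}}\qquad\text{on the trapezoid}\qquad\frac1k\leq y_1\leq\frac1m\,,\quad\frac{k}{\tilde k}\leq\frac{y_2}{y_1}\leq\frac{k}{m_5}\,.
\end{equation}
In terms of $\sigma_i=\ln\Phi^i$, the field-space metric is constant and the potential is a sum of two exponentials:
\begin{align}
G&=4\left[p_1(p_1+1)\,d\sigma_1^2-2p_1p_2\,d\sigma_1d\sigma_2+p_2(p_2-1)\,d\sigma_2^2\right],\\
V&=-2\,\Omega^2\left[p_1(4p_1-1)\,e^{-2\sigma_1}+p_2(4p_2+1)\,e^{-2\sigma_2}\right].
\end{align}
The metric is positive, since its determinant is $16\,p_1p_2(p_2-p_1-1)$. For small $p_1$ and $p_2$ close to one, the lower side is approximately a Randall--Sundrum interval with curvature $k$ and infrared scale $m$. The side $y_1=1/k$ is approximately another one, with curvature $\tilde k$ and infrared scale $m_5$. Any hierarchy $m<k\ll m_5\ll\tilde k$ is allowed, including the template of Ref.~\cite{BC}. The example also shows that Einstein's equations alone do not relate $k$ to $m_5$. The additional input will be identified in Section~\ref{sec:ew}.

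\subsection{The energy as a sum of squares}

Properties B) and C) rest on one identity. It is a bosonic form of Witten's positive energy argument \cite{Witten}, with the gradient $\Omega_i$ playing the role of the matrix superpotential of fake supergravity \cite{FNSS}. The boundary condition we use is borrowed from rigidity theorems for polytopes \cite{Brendle,CW}, see also Ref.~\cite{Li}.

Consider static configurations
\begin{equation}\label{eq:static}
ds^2=-e^{2\mathcal A}dt^2+e^{2\mathcal B}d\vec x^{\,2}+\mathsf g_{ij}\,dy_idy_j\,,\qquad\rho\equiv e^{\mathcal A+3\mathcal B}\,,
\end{equation}
where all fields depend on $y$ only and Eq.~\eqref{eq:stiff} holds. After one integration by parts, minus the action per unit 4D volume is
\begin{multline}\label{eq:I}
I=\frac12\int\!\sqrt{\mathsf g}\,\rho\,\Big[-\mathsf R+|\nabla\mathcal A|^2+3|\nabla\mathcal B|^2-|\nabla\ln\rho|^2+G_{ij}\nabla\Phi^i\!\cdot\!\nabla\Phi^j+2V\Big]\\
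+\sum_s\int\rho\,(T_s-\mathsf k_g)+\sum_c\rho\,(\hat\beta_c-\beta_c)\,,
\end{multline}
where $\mathsf R$ is the curvature scalar of $\mathsf g$ and $\mathsf k_g$ is the geodesic curvature of the side. Note that $I$ is linear in the lapse $e^{\mathcal A}$. Its coefficient is the static part of the Hamiltonian constraint, including the contributions from sides and corners.

Suppose that $\hat\beta_c=\beta_c$. We can then choose an orthonormal frame $e_1,e_2$ of $\mathsf g$ such that $\hat n=n_s^ke_k$ on every side. Indeed, this prescription is continuous across the corners, and it extends to the interior because the $n_s$ wind once around the circle. We define the vectors
\begin{equation}
q=(\operatorname{div}e_k)\,e_k\,,\qquad W=\Omega_k(\Phi)\,e_k\,.
\end{equation}
They satisfy $\operatorname{div}q=-\mathsf R/2$ in the bulk, while $q\cdot\hat n=\mathsf k_g$ and $4W\cdot\hat n=-T_s$ on the sides.

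Integrating $\rho\operatorname{div}q$ by parts cancels $\mathsf k_g$. In terms of the five vectors $U_I=(\nabla\mathcal A,\nabla\mathcal B,\nabla\mathcal B,\nabla\mathcal B,q)$, the gravitational part of the integrand becomes
\begin{equation}
\tfrac12\sum_I|U_I|^2-\tfrac12\Big|\sum_IU_I\Big|^2=\tfrac12\sum_I|U_I+W|^2-\tfrac12\Big|\sum_I(U_I+W)\Big|^2+4W\!\cdot\!\sum_IU_I+10|W|^2 .
\end{equation}
For the scalars, we set $E^i_k=e_k(\Phi^i)-\Omega(\Phi)\,\delta^i_k$, and Eq.~\eqref{eq:GVT} gives
\begin{equation}
\tfrac12G_{ij}\nabla\Phi^i\!\cdot\!\nabla\Phi^j+V=\tfrac12G_{ij}E^i_kE^j_k+4\,e_k\big(\Omega_k(\Phi)\big)-10|W|^2\,.
\end{equation}
The terms that are not squares add up to $4\rho^{-1}\operatorname{div}(\rho W)$, whose integral cancels the tensions. We conclude that
\begin{equation}\label{eq:squares}
I=\frac12\int\!\sqrt{\mathsf g}\,\rho\,\Big[G_{ij}E^i_kE^j_k+|\nabla\mathcal A+W|^2+3|\nabla\mathcal B+W|^2+|q+W|^2-|Z|^2\Big]\,,
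\end{equation}
where $Z=\nabla\mathcal A+3\nabla\mathcal B+q+5W$. Each square vanishes on Eq.~\eqref{eq:sol}, with $e_k=\Omega\,\partial_k$.

The negative square can be removed by choosing the lapse and the frame. Let us rotate the frame by an angle $\theta$ that vanishes on the boundary, and let $J$ be the rotation by $\pi/2$. Then $q\to q-J\nabla\theta$ and $W\to e^{\theta J}W$. The condition $Z=0$ can be solved for $\mathcal A$ on the disc if and only if
\begin{equation}\label{eq:theta}
\nabla^2\theta=-\operatorname{div}\Big[J\big(3\nabla\mathcal B+q+5\,e^{\theta J}W\big)\Big]\,,\qquad\theta|_\text{boundary}=0\,.
\end{equation}
The square bracket is bounded uniformly in $\theta$. Inverting the Laplacian therefore defines a continuous map of $L^2$ into a bounded subset of $H^1_0$, which is relatively compact in $L^2$. By Schauder's fixed point theorem, Eq.~\eqref{eq:theta} has a solution, and for this choice $I\geq0$.

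We can now prove B). Take a solution $ds^2=e^{2\mathcal B}ds_4^2+\mathsf g_{ij}dy_idy_j$, where $ds_4^2$ is maximally symmetric with curvature scalar $12H^2$. The corner equation gives $\hat\beta_c=\beta_c$. Multiplying the Hamiltonian constraint by an arbitrary $e^{\mathcal A}$ and integrating gives
\begin{equation}
I=3H^2\int\!\sqrt{\mathsf g}\;e^{\mathcal A+\mathcal B}\,.
\end{equation}
Choosing $Z=0$, we find $H^2\geq0$. If $H=0$, all squares vanish. The condition $E^i_k=0$ says that $\mathsf g=\Omega(\Phi)^{-2}d\Phi^id\Phi^i$, and $\nabla\mathcal B=-W$ then gives $e^{\mathcal B}\propto1/\Omega(\Phi)$. Moreover, $\Phi$ is a local diffeomorphism which, by Eq.~\eqref{eq:stiff}, maps the boundary one-to-one onto that of $P$. It is thus a global coordinate on $P$, and we recover Eq.~\eqref{eq:sol}.

\subsection{The mass gap}

We write $g_{MN}=\Omega(y)^{-2}(\eta_{MN}+h_{MN})$, raise indices with $\eta_{MN}$, and define $\omega_i=\Omega_i/\Omega$. The linearised Einstein equations read
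\begin{multline}\label{eq:lin}
-\tfrac12\big(\Box_6-4\,\omega\!\cdot\!\partial\big)h_{MN}+\partial_{(M}C_{N)}+4\,h_{P(M}\partial_{N)}\omega^P-\eta_{MN}\big(h_{ij}\partial_i\omega_j+\omega\!\cdot\!C\big)\\
=\delta\big(G_{ij}\partial_M\Phi^i\partial_N\Phi^j\big)+\frac{\delta V}{2\Omega^2}\,\eta_{MN}\,,
\end{multline}
with $C_N=\partial^Mh_{MN}-\frac12\partial_Nh^M{}_M-4\,\omega^Mh_{MN}$. The three 4D spins can be treated separately.

For spin 2, the profile obeys the usual equation \cite{BE}
\begin{equation}\label{eq:spin2}
-\Omega^4\,\partial_i\big(\Omega^{-4}\partial_i\Psi\big)=m_2^2\,\Psi\,,
\end{equation}
with Neumann conditions. Thus $m_2^2\geq0$, and only the constant profile is massless.

For spin 1, we can gauge away $h_{\mu\nu}$ and set $h_{\mu i}=u_i(y)\,a_\mu(x)$, with $a_\mu$ transverse. With $F_{ij}=\partial_iu_j-\partial_ju_i$, Eq.~\eqref{eq:lin} gives
\begin{equation}
\partial_i(\Omega^{-4}u_i)=0\,,\qquad m_1^2\,u_i=-\Omega^4\,\partial_j(\Omega^{-4}F_{ji})\,,
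\end{equation}
and the traceless part of Eq.~\eqref{eq:israel} gives $n_s\cdot u=F_{12}=0$ on the sides. Hence $m_1^2\int\Omega^{-4}|u|^2=\int\Omega^{-4}|F_{12}|^2\geq0$. A massless profile would be a gradient solving Eq.~\eqref{eq:spin2} with zero mass, so it vanishes.

For spin 0, we use the longitudinal gauge
\begin{equation}
h_{\mu\nu}=2\psi(y)f\,\eta_{\mu\nu}\,,\quad h_{\mu i}=0\,,\quad h_{ij}\to h_{ij}(y)f\,,\quad\Phi^i=y_i+\xi_i(y)f\,,
\end{equation}
where $f(x)$ is not constant and $\Box f=m_0^2f$. A displacement of a side would contribute $\partial_\mu\partial_\nu f$ to $K_{\mu\nu}$, so it vanishes by Eq.~\eqref{eq:israel}. The mixed component of the same equation, together with Eq.~\eqref{eq:stiff}, gives
\begin{equation}\label{eq:bc}
n_s^i\,h_{ij}\,t_s^j=0\,,\qquad n_s\cdot\xi=0\,,
\end{equation}
where $t_s$ is the tangent to the side. The $\partial_\mu\partial_\nu f$ and $\partial_\mu f$ components of Eq.~\eqref{eq:lin} are the constraints
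\begin{equation}\label{eq:constr}
h_{ii}=-4\psi\,,\qquad\partial_jX_{ij}-4\,\omega_jh_{ij}=2\,G_{ij}\xi_j\,,\qquad\text{where}\quad X_{ij}\equiv h_{ij}-2\psi\,\delta_{ij}\,.
\end{equation}
The other equations involve only $f$ and $\Box f$. We may therefore take $f=f(t)$, so that the metric has the form~\eqref{eq:static} with time-dependent entries. The Lagrangian is the standard ADM kinetic term minus $I$. Using $h_{ii}=-4\psi$, its quadratic part is
\begin{equation}
L=\tfrac18\,\mathcal N\dot f^2-I_2f^2\,,\qquad\mathcal N=\int_P\Omega^{-4}\big(h_{ij}h_{ij}+8\psi^2+4\,G_{ij}\xi_i\xi_j\big)>0\,,
\end{equation}
where $I_2$ is the second-order coefficient of Eq.~\eqref{eq:I}. Contracting the field equations with the complex conjugate profile gives
\begin{equation}\label{eq:rayleigh}
m_0^2\,\mathcal N=8I_2\,.
\end{equation}
Both quadratic forms are Hermitian, so $m_0^2$ is real and the profile can be chosen real. We now bound $I_2$ from below and $\mathcal N$ from above.

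Time derivatives enter the Hamiltonian constraint only quadratically, so the mode satisfies its static part to first order. As $I$ is linear in the lapse, $I_2$ does not change if we replace the first-order perturbation of $\mathcal A$ by any other function. It is also insensitive to second-order changes of the fields, because the background is stationary. Since $\delta\hat\beta_c=0$ by Eq.~\eqref{eq:bc}, we can use this freedom to keep the angles fixed, and apply Eq.~\eqref{eq:squares}. On the background $W=\nabla\ln\Omega$, so that to first order
\begin{equation}
\delta Z=\nabla\delta\mathcal A-\Omega^5J\,\nabla(\Omega^{-5}\theta)+Z_1\,,
\end{equation}
where $Z_1$ is fixed by the mode. The Dirichlet problem $\operatorname{div}[\Omega^5\nabla(\Omega^{-5}\theta)]=-\operatorname{div}(JZ_1)$ has a unique solution. The last two terms are then curl-free, and they are cancelled by a suitable $\delta\mathcal A$. This removes the negative square.

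Of the positive squares we keep only the first. The symmetric part of $\delta E^i_k$ is $-\frac12\Omega\,\tilde h_{ik}$, where
\begin{equation}
\tilde h_{ij}=h_{ij}-\partial_i\xi_j-\partial_j\xi_i+2\,(\omega\cdot\xi)\,\delta_{ij}\,,
\end{equation}
while rotations of the frame only affect the antisymmetric part. With $\|\tilde h\|^2=\int_P\Omega^{-4}\,\tilde h_{ij}\tilde h_{ij}$, we obtain
\begin{equation}\label{eq:lower}
8I_2\;\geq\;g_\text{min}\,\|\tilde h\|^2\,.
\end{equation}
On the other hand, we can integrate by parts using Eq.~\eqref{eq:constr}, with no boundary term thanks to Eq.~\eqref{eq:bc}:
\begin{equation}
\int_P\Omega^{-4}X_{ij}\tilde h_{ij}=\int_P\Omega^{-4}\Big[h_{ij}h_{ij}+8\psi^2+2\,\xi_i\big(\partial_jX_{ij}-4\,\omega_jh_{ij}\big)\Big]=\mathcal N\,.
\end{equation}
The trace constraint implies $h_{ij}h_{ij}\geq8\psi^2$, so that $X_{ij}X_{ij}=h_{ij}h_{ij}+24\psi^2\leq2(h_{ij}h_{ij}+8\psi^2)$ and $\|X\|^2\leq2\mathcal N$. The Cauchy--Schwarz inequality then gives $\mathcal N\leq2\|\tilde h\|^2$. Combining this with Eqs.~\eqref{eq:rayleigh} and \eqref{eq:lower} yields Eq.~\eqref{eq:gap}, and completes the proof of C).

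\section{Enter the electroweak scale}\label{sec:ew}

To relate $k$ to $m_5$, we now start from a simple action for the sixth dimension and let the field equations determine $\Omega$. In particular, $k$ will be an output.

\subsection{A throat with a scaling symmetry}

We take two canonical scalars, $\phi$ and $\chi$, with
\begin{equation}\label{eq:model}
V=-\big(10-8\nu^2-8\kappa^2\big)\,\mathcal W^2\,,\qquad\mathcal W=\tilde k\,e^{\nu\phi+\kappa\chi}\,,
\end{equation}
where $\nu,\kappa>0$ and $\nu^2+\kappa^2<1/4$. The throat is bounded by an ultraviolet (UV) and an infrared (IR) brane, which pin $\phi$:
\begin{equation}\label{eq:branes}
\text{UV:}\quad\phi=0\,,\quad T=4\mathcal W\,;\qquad\qquad\text{IR:}\quad\phi=\phi_1\,,\quad T=-4(1+\delta)\,\mathcal W\,.
\end{equation}
The UV tension has the critical Randall--Sundrum value. This is the additional input anticipated in Section~\ref{sec:toy}, and it ensures that $\Lambda_5$ vanishes for an infinitely long throat. The IR tension is not tuned, and $\delta>0$ need not be small. That such a throat has a vacuum energy set by its IR scale is known from light dilaton models in one dimension less \cite{BCHST,CLPRV}. Here we need the exact curved solution.

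A shift of $\chi$, combined with a rescaling of the metric, only multiplies this action by a constant. We define
\begin{equation}
\gamma=\frac{1}{1-4\kappa^2}\,,\qquad\epsilon=4\gamma\nu^2<1\,,\qquad d=4\gamma+1>5\,.
\end{equation}
The parameter $d$ acts as an effective dimension, as in generalised dimensional reduction \cite{KS}. In polar coordinates, $y=r(\cos\vartheta,\sin\vartheta)$, the symmetry suggests the ansatz
\begin{equation}\label{eq:ansatz}
\Omega=\left(\frac{kr}{b(\vartheta)}\right)^{\gamma},\qquad\chi=4\gamma\kappa\,\ln\frac{kr}{b(\vartheta)}\,,\qquad\phi=\phi(\vartheta)\,,
\end{equation}
with the UV brane at $\vartheta=0$, where $b=1$, and the IR brane at $\vartheta=\vartheta_1$. Subscripts $0$ and $1$ will label values at these two angles. It is convenient to introduce
\begin{equation}
w=\frac{\tilde k}{\gamma}\,e^{\nu\phi}\,,\qquad c=\frac{k^2}{b^2w^2}\,,\qquad d\tau=\frac{d\vartheta}{\sqrt c}\,,\qquad x=-(\ln b)'\,,\qquad v=\frac{\phi'}{4\gamma\nu}\,,
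\end{equation}
where a prime denotes $d/d\tau$ and $\tau_0=0$. In particular, $(\ln w)'=\epsilon v$. Differentiating Eq.~\eqref{eq:ansatz}, we find
\begin{align}
\frac{4\,\Omega_{ij}}{\Omega}\,dy_idy_j&=4\gamma\,\big(x'+\epsilon xv+c\big)\,d\tau^2+d\chi^2\,,\\
2\,\Omega\,\Omega_{ii}-10\,\Omega_i\Omega_i&=\frac{2\mathcal W^2}{\gamma}\Big[x'+\epsilon xv+c-d\,(x^2+c)\Big]\,,\\
\partial_r\Omega=\sqrt c\;\mathcal W\,,&\qquad r^{-1}\partial_\vartheta\Omega=x\,\mathcal W\,.
\end{align}
The model thus takes the form of Eq.~\eqref{eq:GVT}, with $G=d\phi^2+d\chi^2$, provided that
\begin{equation}\label{eq:ode}
x'=\epsilon v\,(v-x)-c\,,\qquad c'=2\,(x-\epsilon v)\,c\,,\qquad\epsilon\,(v^2-1)=d\,(x^2-1+c)\,,
\end{equation}
where the second equation follows from the definition of $c$, and we take $v>0$. The tensions in Eq.~\eqref{eq:branes} require $x_0=1$ and $x_1=1+\delta$.

We close the DD with two more sides, at $y_1=1/k$ and $y_1=1/m$. In terms of the fields, Eqs.~\eqref{eq:stiff} and \eqref{eq:GVT} read respectively
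\begin{equation}\label{eq:ends}
b\,\cos\vartheta\;e^{\chi/(4\gamma\kappa)}=1\ \ \text{or}\ \ \frac km\,,\qquad T=\pm4\,\mathcal W\,\big(\sqrt c\,\cos\vartheta-x\sin\vartheta\big)\,,
\end{equation}
where $b$, $c$, $x$ and $\vartheta$ are regarded as functions of $\phi$. The internal space is again a trapezoid. The Hessian of $\Omega$ is positive because $d\phi$ and $d\chi$ are independent, so properties A), B) and C) all apply.

It remains to show that Eq.~\eqref{eq:ode} has the required solution. We start from $x_0=1$ and a small $c_0>0$. As long as $x\geq1$, the constraint gives $\epsilon(v^2-x^2)=(d-\epsilon)(x^2-1)+dc>0$. Using $v(v-x)\geq(v^2-x^2)/2$, we find
\begin{equation}\label{eq:mono}
x'\;\geq\;(d-\epsilon)(x-1)+\big(\tfrac d2-1\big)\,c\;>\;0\,.
\end{equation}
Also $c'\leq2xc$, so nothing diverges while $x$ is bounded. Hence $x$ crosses $1+\delta$ transversally at a finite $\tau_1$, and the value of $\phi$ there is continuous in $c_0$. As $c_0\to0$, the initial point approaches the fixed point $x=1$, $c=0$, so that $\tau_1$ and $\phi(\tau_1)\geq4\gamma\nu\tau_1$ diverge. A solution therefore exists for every sufficiently large $\phi_1$, and it fixes $k=w_0\sqrt{c_0}$.

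We will need its form for a long throat. Below, the implied constants depend only on $\nu$, $\kappa$ and $\delta$. Eq.~\eqref{eq:mono} gives $x-1\leq\delta\,e^{-(d-\epsilon)(\tau_1-\tau)}$. It also shows that $\int_0^\tau(x-1)$ and $\int_0^\tau c$ are $O(x-1)$, and by the constraint so is $\int_0^\tau(v-1)$. Thus
\begin{equation}\label{eq:asym}
b=e^{-\tau}\Big[1+O\big(e^{-(d-\epsilon)(\tau_1-\tau)}\big)\Big]\,,\qquad w=w_0\,e^{\epsilon\tau}\Big[1+O\big(e^{-(d-\epsilon)(\tau_1-\tau)}\big)\Big]\,,
\end{equation}
with both brackets bounded away from zero, and $c$ is comparable to $c_0\,e^{2(1-\epsilon)\tau}$. Integrating Eq.~\eqref{eq:mono} once more gives $\delta\geq(\frac d2-1)\int_0^{\tau_1}e^{(d-\epsilon)(\tau_1-\tau)}c\,d\tau$, so that $c_0=O(b_1^{\,d-\epsilon})$. Since $\vartheta_1=\int\sqrt c\,d\tau$, we conclude that
\begin{equation}\label{eq:small}
c_0\,,\;c_1\,,\;\vartheta_1^2\;=\;O\big(b_1^{\,d-2+\epsilon}\big)=O(b_1^3)\,.
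\end{equation}
The trapezoid is a very thin wedge.

\subsection{The origin of the fifth power}

Integrating the Einstein term over $\vartheta$ gives $\int\Omega^{-4}r\,d\vartheta=M_5^3\,(kr)^{2-d}$, with
\begin{equation}\label{eq:M5}
M_5^3=\int_0^{\tau_1}\frac{b^{d-2}}{w}\,d\tau=\frac{1+O(b_1^3)}{(d-2+\epsilon)\,w_0}\,,
\end{equation}
where we used Eq.~\eqref{eq:asym}. The 5D Einstein-frame metric is therefore $\Omega_5^{-2}(\eta_{\mu\nu}dx^\mu dx^\nu+dr^2)$, with $\Omega_5=(kr)^{(d-2)/3}$. It is sourced by the 5D potential $\frac32M_5^3\,[\Omega_5\partial_r^2\Omega_5-4(\partial_r\Omega_5)^2]$, whose value at the SM end, $r=1/k$, is
\begin{equation}\label{eq:L5}
\Lambda_5=-\tfrac12(d-1)(d-2)\,k^2M_5^3\,.
\end{equation}
For $\kappa\to0$ we recover a slice of AdS$_5$, with $\Lambda_5=-6k^2M_5^3$. At the same value of $r$, the curvature scale at the bottom of the throat and its redshifted value are
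\begin{equation}
\tilde k_\text{IR}\equiv\mathcal W_1=\gamma\,w_1b_1^{1-\gamma}\,,\qquad m_5\equiv\frac{\mathcal W_1}{\Omega_1}=\gamma\,w_1b_1\,.
\end{equation}
The latter generalises the definition $m_5=\tilde k\,e^{-\tilde k\tilde r_c\pi}$ of Ref.~\cite{BC}.

The two ends of the throat are connected by an exact first integral. Differentiating the constraint in Eq.~\eqref{eq:ode} gives $v'=d\,(xv-x^2-c)$, from which
\begin{equation}
\big[\,b^dw\,(v-x)\,\big]'=-(d-1)\,b^dw\,c=-(d-1)\,k^2\,\frac{b^{d-2}}{w}\,.
\end{equation}
Integrating over the throat, we obtain the sum rule
\begin{equation}\label{eq:sumrule}
b_1^d\,w_1\,(v_1-1-\delta)=w_0\,(v_0-1)-(d-1)\,k^2M_5^3\,,
\end{equation}
where $v_0^2=1+dc_0/\epsilon$ and $v_1^2=1+d\,[\delta(2+\delta)+c_1]/\epsilon$. Up to relative corrections $O(b_1^3)$, Eqs.~\eqref{eq:small} and \eqref{eq:M5} allow us to drop $c_1$ and to write the right-hand side as
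\begin{equation}
k^2M_5^3\left[\frac{d\,(d-2+\epsilon)}{2\epsilon}-(d-1)\right]=\frac{(d-2)(d-\epsilon)}{2\epsilon}\,k^2M_5^3=\frac{d-\epsilon}{(d-1)\,\epsilon}\,|\Lambda_5|\,.
\end{equation}
Finally, $(d-1)\,b_1^dw_1=4\,m_5^5/\tilde k_\text{IR}^4$. Restoring $M$, we arrive at
\begin{equation}\label{eq:main}
|\Lambda_5|=(\lambda'm_5)^5\,\big[1+O(b_1^3)\big]\,,\qquad\lambda'^{\,5}=4\,\Delta\left(\frac{M}{\tilde k_\text{IR}}\right)^4,
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta=\frac{\sqrt{\epsilon^2+d\,\epsilon\,\delta\,(2+\delta)}-\epsilon\,(1+\delta)}{d-\epsilon}>0\,.
\end{equation}
This is Eq.~\eqref{eq:conj}, now derived to all orders in $\delta$ and in the backreaction, and without invoking the Distance Conjecture. As a check, $\Delta\to\delta$ for $\delta\ll\epsilon$, so that $\Lambda_5$ reduces to the redshifted excess tension of the IR brane, $-4\delta\,\mathcal W_1/\Omega_1^5$.

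Note that $\lambda'$ depends on the curvature at the bottom of the throat. If $\phi_1$ is varied at fixed $\tilde k$, this curvature runs, and Eq.~\eqref{eq:asym} gives $|\Lambda_5|\propto m_5^\alpha$ with $\alpha=1+4p$ and $p=(1-4\nu^2-4\kappa^2)^{-1}$. The exponent tends to $5$ as the throat approaches AdS$_6$.

\subsection{Two towers and a massive radion}

We still have to check that $m$ and $m_5$ are the physical Kaluza--Klein (KK) scales. The map $r\to r\cos\vartheta$ sends the trapezoid to the sector $1/k\leq r\leq1/m$, and changes the Rayleigh quotient of Eq.~\eqref{eq:spin2} by a factor $1+O(\vartheta_1)$. By the min-max principle, the two spectra agree to this accuracy. On the sector the variables separate, $\Psi=\mathcal R(r)\,\Theta_j(\vartheta)$, with
\begin{equation}
-r^{d-2}\,\partial_r\big(r^{2-d}\partial_r\mathcal R\big)+\frac{\mu_j^2}{(kr)^2}\,\mathcal R=m_2^2\,\mathcal R\,.
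\end{equation}
The $\mu_j^2$ are the critical values of $\int b^dw\,\Theta'^2\,d\tau\big/\!\int b^{d-2}w^{-1}\Theta^2\,d\tau$.

The constant angular profile has $\mu_0=0$ and gives the DD tower. For $m\ll k$ its masses are $j_{(d-3)/2,\,n}\,m$, where $j_{a,n}$ is the $n$-th zero of the Bessel function $J_a$. The other profiles are 5D gravitons with mass $\mu_j$ at the SM end. For $\delta\to0$ the throat is a pure power law, and $\mu_j=j_{2p-1/2,\,j}\,m_5/p$ when it is long. This gives $\mu_1\simeq4.5\,m_5$ near AdS$_6$. For finite $\delta$, Eq.~\eqref{eq:asym} changes the two weights only by bounded factors, so $\mu_1$ remains of order $m_5$ for any hierarchy. These masses redshift along the DD, hence the lightest 4D states with $j\geq1$ are localised at its far end.

For the scalars we use Eq.~\eqref{eq:gap}. In the orthonormal polar frame,
\begin{equation}
d\phi=\frac{4\gamma\nu}{r}\Big(0\,,\,\frac{v}{\sqrt c}\Big)\,,\qquad d\chi=\frac{4\gamma\kappa}{r}\Big(1\,,\,\frac{x}{\sqrt c}\Big)\,.
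\end{equation}
The smaller eigenvalue of $G$ is at least $\det G/\operatorname{tr}G$, and the constraint implies $x^2+c\leq v^2$. As $r\leq1/(m\cos\vartheta_1)$, we find
\begin{equation}\label{eq:radion}
m_0^2\;\geq\;\frac{8\,\gamma^2\nu^2\kappa^2}{\nu^2+\kappa^2}\;m^2\cos^2\vartheta_1\,.
\end{equation}
All scalars, including both radions, are thus heavier than a fixed fraction of the DD scale, however large the hierarchies are.

\section{Room for the standard model}\label{sec:sm}

The side $y_1=1/k$ is a warped 5D space with IR scale $m_5$. It is the background required for the holographic composite Higgs \cite{CNP} and unified models envisaged in Ref.~\cite{BC}. We regard the SM fields as probes on this side, and only determine the scales available to them.

For $m\ll k$, the 4D Planck mass is $M_\text{Pl}^2=M_5^3/[(d-3)k]$, with $M_\text{Pl}=2.435\times10^{18}$~GeV in our conventions. Eqs.~\eqref{eq:L5} and \eqref{eq:main} then give
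\begin{equation}\label{eq:m5}
m_5^5=\frac{(d-1)(d-2)(d-3)}{8\,\Delta}\left(\frac{\tilde k_\text{IR}}{M}\right)^4k^3M_\text{Pl}^2\,.
\end{equation}
For $k\propto\Lambda^{1/4}$ this is the scaling $m_5\propto\Lambda^{3/20}M_\text{Pl}^{2/5}$ of Ref.~\cite{BC}, with its coefficient determined. It also yields an upper bound. The classical description requires $\tilde k_\text{IR}\lesssim M$, while $|\Lambda_5|\leq\frac32M_5^9/M_\text{Pl}^4$ for $d\geq5$. Hence
\begin{equation}\label{eq:bound}
m_5\;\lesssim\;\frac{2.1~\text{TeV}}{(4\Delta)^{1/5}}\left(\frac{M_5}{10^{10}~\text{GeV}}\right)^{9/5}.
\end{equation}

As a benchmark, we take $\nu^2=\kappa^2=1/84$, so that $\gamma=1.05$, $\epsilon=0.05$ and $d=5.2$. For $\delta=0.1$ and $\tilde k_\text{IR}=M/2$, we have $\Delta=0.036$ and $\lambda'=1.2$. Fixing $M_5=10^{10}$~GeV gives
\begin{equation}
k=77~\text{eV}\,,\qquad|\Lambda_5|=(2.1~\text{TeV})^5\,,\qquad m_5=1.8~\text{TeV}\,.
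\end{equation}
The underlying parameters are $M\approx7\times10^9$~GeV, $\tilde k\approx9\times10^8$~GeV and $\phi_1\approx7M^2$, with $b_1\approx10^{-6}$. The bound in Eq.~\eqref{eq:bound} is $3.1$~TeV, and it only relaxes to $6.4$~TeV for $\delta=10^{-3}$.

The value $m=38$~meV used in Ref.~\cite{BC} corresponds to a difference of $3.5\,M^2$ in $\chi$ between the two ends of the DD. The first KK graviton then has a mass of $0.15$~eV, and Eq.~\eqref{eq:radion} gives
\begin{equation}
m_0\geq0.229\,m=8.7~\text{meV}\,.
\end{equation}
Every scalar force thus has a range below $23~\mu$m, to be compared with the limit of $38.6~\mu$m for a force of gravitational strength \cite{Lee}.

The computed coefficient also revises the expected parameters. The template value $\lambda'=0.1$ of Ref.~\cite{BC} needs $\Delta\lesssim2.5\times10^{-6}$, that is, an almost critical IR brane. For a generic tension $\lambda'$ is of order one, and a TeV tower selects the upper end of the range of $M_5$. The DD is then warped more strongly, with $k/m\approx2\times10^3$ rather than about $10$.

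Let us be explicit about what is assumed. The UV tension is tuned to its critical value, to a relative accuracy $c_0\sim10^{-32}$, and we have not shown that quantum corrections preserve this. The tensions in Eq.~\eqref{eq:ends} and those of the corners are chosen to match the solution, which includes setting the 4D cosmological constant to zero. The relation $m\sim\Lambda^{1/4}$ and the range of $M_5$ are therefore inputs from the DD proposal. Finally, as in the Randall--Sundrum model, some boundaries have negative tension, and we do not provide a string embedding.

\section{Conclusions}

We have shown that a warped Dark Dimension and a warped TeV dimension can coexist in an exact vacuum of 6D gravity. The nested metrics considered so far need branes that violate the null energy condition. They can be replaced by a conformally flat metric on a thin trapezoid, belonging to a class in which one convex function determines the solution and guarantees its stability. In this class there are no tachyons or massless moduli, and the scalar masses obey the bound in Eq.~\eqref{eq:gap}. For an exponential potential with a critical UV brane, the conjectured relation between the 5D cosmological constant and the TeV scale becomes a consequence of Einstein's equations, with the coefficient given in Eqs.~\eqref{eq:main} and \eqref{eq:Delta}. Unless the IR brane is also tuned, the Planck scale of the Dark Dimension then places the scale of the second tower at a few TeV or below. Whether a symmetry can protect the critical tension, and how the observed $\Lambda$ arises in this background, remain open questions.

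\end{document}
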